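\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Lv}{\Lambda^{\vee}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Iqbal's Conjecture and Ordinary Stable Maps]
{Iqbal's Conjecture by Localization on Moduli Spaces of Ordinary Stable Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhou's theorem, conjectured by Iqbal,
which expresses the partition function of a local toric Fano surface
through invariants of the Hopf link.
The only geometric inputs are the localization formula for ordinary stable maps
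and Mumford's relation.
We use no relative stable maps, no Hurwitz numbers,
and no previously known value of a Hodge integral.
The formula for two-partition Hodge integrals, which the original proof assumes,
is obtained along the way.
\end{abstract}
\maketitle

\section{Introduction}

The duality between topological strings and Chern-Simons theory predicts
that curves of all genera in a toric Calabi-Yau three-fold are counted by link invariants.
For the canonical bundle of a toric Fano surface the relevant link is the Hopf link.
Building on calculations of Aganagic, Mari\~no and Vafa \cite{AMV},
Iqbal \cite{Iqb} conjectured that the partition function is a sum
with one partition on each side of the moment polygon
and one Hopf link invariant at each corner.
This rule later grew into the topological vertex \cite{AKMV}.

Zhou \cite{Zho2} put the conjecture in a uniform shape and reduced it, by localization,
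to a formula for two-partition Hodge integrals which he had proposed in \cite{Zho1}.
Most of the difficulty lies in that formula.
Liu, Liu and Zhou \cite{LLZ} proved it by virtual localization on moduli spaces of
relative stable maps to a blowup of $\bP^1\times\bP^1$.
They identify the integrals of target $\psi$ classes with double Hurwitz numbers,
and take their initial values from the $\lambda_g$ integrals of
Faber and Pandharipande \cite{FP1}; see \cite{Liu} for a survey.
Later approaches treat the general vertex.
They rest on formal relative invariants \cite{LLLZ},
on the relative Gromov-Witten/Donaldson-Thomas correspondence \cite{MOOP},
on exploded manifolds \cite{DP},
or, for open invariants, on skein valued curve counts \cite{ELS}.
In the case of one partition, Okounkov and Pandharipande \cite{OP} work with ordinary stable maps,
but they need the ELSV formula and the $\lambda_g$ formula \cite{FP2}.

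Here we prove Zhou's theorem (Theorem \ref{thm:Main}) without any of these theories or formulas.
Localization attaches to each corner of the polygon an operator $V(\tau)$,
where $\tau$ is the ratio of the two tangent weights.
We find it in three steps.
First, equivariant integrals over the space of stable maps to $\bP^1$ have no poles.
This forces
$$V(\tau)=e^{(1+\tau)\hbar A}\,V(-1)\,e^{(1+1/\tau)\hbar A}$$
for \emph{some} operator $A$ which depends neither on $\tau$ nor on the genus parameter $\hbar$.
Secondly, because $A$ is constant, it can be read off from the elementary terms of $V$,
those of genus zero with at most two points. It is the cut-and-join operator.
Thirdly, $V(-1)$ contains just one unknown series,
and a comparison with $\tau=0$ in degree two determines it.

Several ingredients are borrowed.
The displayed identity, with the cut-and-join operator for $A$, is the main result of \cite{LLZ};
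what is new is its proof.
The use of $\tau=-1$ comes from \cite{Zho1},
and the final passage from the vertex to the surface follows \cite{Zho2}.
The pairing of cubic with linear Hodge integrals on $\bP^1$ is adapted from \cite{OP,FP2},
and Lemma \ref{lm:Interpolation} plays the part of the partition matrices of \cite{FP2}.
The normalization and unitarity argument in Lemma \ref{lm:A} is modelled on
Givental's methods in genus zero \cite{Giv,CG}.
Apart from textbook facts, the results we quote are
the localization formula \cite{GP}, Mumford's relation \cite{Mum},
and two identities for Schur functions, (\ref{eqn:K}) and (\ref{eqn:W}).

Section \ref{sec:Fock} fixes notation for symmetric functions.
Section \ref{sec:Localization} states the localization formula and defines $V(\tau)$.
The first step is carried out in Section \ref{sec:Line},
and the other two in Section \ref{sec:Vertex}.
Section \ref{sec:Iqbal} deduces the theorem,
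and Section \ref{sec:Examples} illustrates it.

\section{Operators on the Bosonic Fock Space}
\label{sec:Fock}

\subsection{Series and operators}
Let $\Lambda=\bQ[p_1,p_2,\dots]=\bigoplus_d\Lambda_d$ be the ring of symmetric functions \cite{Mac}.
For a partition $\mu$ with $l(\mu)$ parts, $m_a$ of them equal to $a$, put
$$z_\mu=\prod_a a^{m_a}m_a!,\qquad
\kappa_\mu=\sum_i\mu_i(\mu_i-2i+1),\qquad
\|\mu\|=|\mu|-l(\mu).$$
For the bilinear form $\langle p_\mu,p_\nu\rangle=z_\mu\delta_{\mu\nu}$
the Schur functions $s_\mu$ are orthonormal,
and multiplication by $p_a$ has adjoint $p_a^*=a\,\partial/\partial p_a$.
The cut-and-join operator is diagonal in the Schur basis \cite{Gou}:
\begin{equation}\label{eqn:K}
K=\frac12\sum_{a,b\ge1}\bigl(p_ap_b\,p_{a+b}^*+p_{a+b}\,p_a^*p_b^*\bigr),
\qquad Ks_\mu=\frac{\kappa_\mu}{2}s_\mu .
\end{equation}

We identify a series $\sum F_{\mu\nu}\,p_\mu p'_\nu/(z_\mu z_\nu)$ in two sets of variables
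with the operator $F$, from $\Lambda$ to its completion,
such that $\langle p_\mu,Fp_\nu\rangle=F_{\mu\nu}$.
Then $\exp\sum_a p_ap'_a/a$ is the identity.
Multiplying the series by $p_a$ or by $p'_a$ gives the operator $p_aF$ or $Fp_a^*$ respectively.

\subsection{Invariants of the Hopf link}
Throughout, $\hbar=\sqrt{-1}\lambda$ and $q=e^{\hbar}$.
Write $q^{\mu+\rho}=(q^{\mu_i-i+1/2})_{i\ge1}$ and $q^{-\rho}=(q^{i-1/2})_{i\ge1}$.
Symmetric functions of these sequences are rational in $q^{1/2}$,
and we expand them as Laurent series in $\hbar$.
For instance $p_a(q^{-\rho})=q^{a/2}/(1-q^a)$.
The invariants in Iqbal's conjecture are
$\cW_{\mu,\nu}=s_\mu(q^{\rho})s_\nu(q^{\mu+\rho})$.
We use them in their skew Schur form (\cite{Zho1}; see also \cite[\S2.5]{LLZ}, \cite{ORV}):
\begin{equation}\label{eqn:W}
\cW_{\mu,\nu}=(-1)^{|\mu|+|\nu|}q^{(\kappa_\mu+\kappa_\nu)/2}
\sum_\eta s_{\mu/\eta}(q^{-\rho})\,s_{\nu/\eta}(q^{-\rho}).
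\end{equation}

\section{Localization and the Vertex Operator}
\label{sec:Localization}

\subsection{The localization formula}
\label{sec:Rules}
Put $\Lv_g(w)=w^g-\lambda_1w^{g-1}+\dots+(-1)^g\lambda_g$.
Mumford's relation \cite{Mum} says that
\begin{equation}\label{eqn:Mumford}
\Lv_g(w)\Lv_g(-w)=(-1)^gw^{2g}.
\end{equation}

Let $Y$ be $\bP^1$ or a smooth projective toric surface.
We allow stable maps to $Y$ to have disconnected domains,
provided that no connected component is contracted.
Their moduli spaces $\Mbar^\bullet_{g,n}(Y,\beta)$, where $1-g=\chi(\cO_C)$,
are disjoint unions of finite quotients of products of the usual ones.
Let $\pi$ and $f$ be the universal curve and map.

The torus fixed loci are indexed by graphs $\Gamma$.
An edge of degree $a$ is a cover $\zeta\mapsto\zeta^a$ of an invariant curve.
If that curve has tangent weight $x$ at one end, the edge has tangent weight $x/a$ there.
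A vertex $v$ is a connected component of the preimage of a fixed point.
It has a genus $g_v$, it meets $m_v\ge1$ edges, and it carries $n_v$ markings.
For an equivariant bundle $L$, the class $1/e(R\pi_*f^*L)$ restricts to
\begin{equation}\label{eqn:Twist}
\prod_v\prod_{\ell}\ell^{\,m_v-1}\Lv_{g_v}(\ell)\cdot
\prod_{\text{edges}}\frac{e(H^1(f^*L))}{e(H^0(f^*L))},
\end{equation}
where $\ell$ runs over the weights of $L$ at the image of $v$.
Suppose $L$ is a line bundle of degree $s$ on an invariant curve,
with weight $\ell$ at the end where the tangent weight is $x$.
On an edge of degree $a$, the weights of cohomology are then $\ell-jx/a$,
with $0\le j\le sa$ for $H^0$, and with $sa<j<0$ for $H^1$.

The formula of Graber and Pandharipande \cite{GP} computes an equivariant integral
against the virtual class as a sum over $\Gamma$.
One multiplies the restricted integrand by
\begin{itemize}
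\item the class (\ref{eqn:Twist}) for $L=TY$, omitting the zero weight on each edge;
\item a factor $1/(w-\psi)$ for each end of an edge, $w$ being its tangent weight;
\item the number $1/(|\Aut\Gamma|\prod_{\text{edges}}a)$,
\end{itemize}
and integrates over $\prod_v\Mbar_{g_v,m_v+n_v}$.
The unstable cases are defined by
$$\int_{\Mbar_{0,1}}\frac1{w-\psi}=w,\qquad
\int_{\Mbar_{0,2}}\frac1{(w_1-\psi_1)(w_2-\psi_2)}=\frac1{w_1+w_2}.$$
The second applies both to a node joining two edges
and to a marked end of an edge with insertion $1/(w_2-\psi_2)$.
The tangent bundle of the invariant curve contributes $h_a(x)h_a(-x)$ to an edge,
where $h_a(x)=a^a/(a!\,x^a)$.
We assign one of these two factors to each end.

\subsection{Cutting the edges}
\label{sec:Cut}
A \emph{half-graph of type $\mu$} is a division of $l(\mu)$ numbered half-edges,
of degrees $\mu_1,\mu_2,\dots$, into nonempty sets called vertices,
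with a genus chosen for each vertex.
At a fixed point of a surface there are two directions, so the type is a pair of partitions.
Given weights for the half-graphs, with total $C_\mu$ in type $\mu$,
their \emph{generating series} is $\sum C_\mu p_\mu/z_\mu$, and similarly for pairs.
When the weight is a product over vertices,
this series is the exponential of its one-vertex part.

A graph with numbered edges is the same thing as a half-graph at each fixed point,
with matching types.
The edges over an invariant curve, if their degrees form $\mu$,
can be renumbered in $\prod_a m_a!$ ways,
and the stabilizer of a graph under all renumberings is $\Aut\Gamma$.
So a sum over graphs with the factor $1/(|\Aut\Gamma|\prod a)$
equals a sum over matching half-graphs with a factor $1/z_\mu$ for each invariant curve.
That is, \emph{the sum over graphs is obtained by contracting
the generating series of half-graphs with $\langle\ ,\ \rangle$ along each invariant curve.}

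\subsection{The vertex operator}
Let $x+y+z=0$ and $\tau=y/x$. Put
$$D_a(\tau)=(-1)^{a-1}\prod_{j=1}^{a-1}\frac{j+a\tau}{j}.$$
Then $D_a(-1)=1$, $D_a(0)=(-1)^{a-1}$, and
\begin{equation}\label{eqn:Half}
h_a(x)\prod_{j=1}^{a-1}\Bigl(y+\frac{jx}a\Bigr)=(-1)^{a-1}\frac{D_a(\tau)}x .
\end{equation}
Give a vertex of genus $g$, with half-edges of degrees $a_1,\dots,a_m$ in one direction
and $b_1,\dots,b_n$ in the other, the weight
\begin{equation}\label{eqn:Weight}
(-1)^{g-1}\hbar^{2g-2+m+n}(xyz)^{m+n-1}
\prod_{i=1}^m\frac{D_{a_i}(\tau)}x\prod_{j=1}^n\frac{D_{b_j}(1/\tau)}y\cdot I,
\end{equation}
where
$$I=\int_{\Mbar_{g,m+n}}\frac{\Lv_g(x)\Lv_g(y)\Lv_g(z)}
{\prod_i(x/a_i-\psi_i)\prod_j(y/b_j-\psi_{m+j})}.$$
The weight is homogeneous of degree $0$ in $x,y$.
Let $G(\tau)$ be the generating series of single vertices, $m+n\ge1$,
with $p$ recording the $a_i$ and $p'$ the $b_j$.
The \emph{vertex operator} is $V(\tau)=\exp G(\tau)$.

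The coefficient of $\hbar^0$ in $G$ comes from $g=0$, $m+n=2$.
With $D_a=D_a(\tau)$ and $D'_a=D_a(1/\tau)$, it is
\begin{equation}\label{eqn:Annulus}
(1+\tau)\sum_{a,b\ge1}\left(
\frac{\tau D_aD_b}{2(a+b)}\,p_ap_b
+\frac{D_aD'_b}{b+a\tau}\,p_ap'_b
+\frac{D'_aD'_b}{2\tau^2(a+b)}\,p'_ap'_b\right).
\end{equation}

\begin{lemma}\label{lm:Elementary}
{\rm(a)} The entries of $V(\tau)$ lie in $\bQ[\tau,\tau^{-1}]((\hbar))$,
and $V(\tau)^*=V(1/\tau)$.
The weights with $n=0$ are polynomials in $\tau$,
and those with $m=0$ are polynomials in $1/\tau$.

{\rm(b)} There is an odd Laurent series $c(\hbar)=-\hbar^{-1}+O(\hbar)$ such that,
with $\gamma=\sum_a c(a\hbar)p_a/a$,
$$V(-1)=e^{\gamma}e^{\gamma^*},\qquad
V(\tau)1\big|_{\tau=0}=\exp\sum_a(-1)^{a-1}c(a\hbar)\frac{p_a}a .$$
\end{lemma}

\begin{proof}
(a) The only denominator in (\ref{eqn:Weight}) other than a power of $x$ or $y$
is the $b+a\tau$ seen in (\ref{eqn:Annulus}).
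It divides $D_a$ if $b<a$, it divides $D'_b$ if $a<b$, and it divides $1+\tau$ if $a=b$.
The other assertions are clear from (\ref{eqn:Weight}).

(b) If $z=0$ or $y=0$, the numerator of $I$ is $x^{2g}\lambda_g$ by (\ref{eqn:Mumford}).
The vertices with $(m,n)=(1,0)$ and $a_1=a$ then have total weight $D_a\,c(a\hbar)$, where
$$c(\hbar)=-\hbar^{-1}+\sum_{g\ge1}(-1)^{g-1}\hbar^{2g-1}
\int_{\Mbar_{g,1}}\lambda_g\psi_1^{2g-2}.$$
At $z=0$ the case $(m,n)=(0,1)$ is symmetric,
and the factor $z^{m+n-1}$ kills all remaining terms except the terms $p_ap'_a/a$
in (\ref{eqn:Annulus}).
At $y=0$ the factor $y^{m-1}$ kills all terms with $n=0$ and $m\ge2$.
\end{proof}

\section{Absence of Poles on the Projective Line}
\label{sec:Line}

Let the torus act on $\bP^1$ with tangent weights $x$ at $0$ and $-x$ at $\infty$,
and put $u=1/x$. Fix a degree $d\ge1$.

\subsection{Test vectors}
On $\Mbar^\bullet_{g,n}(\bP^1,d)$ consider the classes of degree zero
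$$\xi_j=x^{-j}\,\pi_*\bigl(f^*[0]\cdot c_1(\omega_\pi)^j\bigr),\qquad j\ge1.$$
Define $\xi_j^\infty$ in the same way, with $\infty$ and $-x$ in place of $0$ and $x$.
For a polynomial $\alpha\in\bQ[\xi_1,\xi_2,\dots]$,
let $\deg\alpha$ be its degree when $\xi_j$ is given weight $j$.
Thus $x^{\deg\alpha}\alpha(\xi)$ is an equivariant class without denominators.

On a fixed locus with no markings over $0$,
the class $\xi_j$ is a sum over the vertices above $0$.
A contracted curve gives $x^{1-j}\pi_*(c_1(\omega_{\log})^j)$.
The end of an edge of degree $a$ gives $x^{-j}a$ times the $j$-th power of the weight
of $\omega_\pi$ at that end.
This is $0$ at a node and $(-1)^ja^{1-j}$ at a smooth point.
Hence $\xi_j$ depends only on the half-graph over $0$.
Moreover $\xi_1=\sum_v(2g_v-2+m_v)$, summed over the vertices of that half-graph,
stable or not.

Let $B_\alpha(u)$ be the generating series of the half-graphs of total degree $d$, with weights
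$$\int\alpha(\xi)\prod_v\Bigl(x^{m_v-1}\Lv_{g_v}(x)
\prod_{i\in v}\frac{h_{\mu_i}(x)}{x/\mu_i-\psi_i}\Bigr).$$
Counting dimensions, this weight is a rational multiple of $u^N$, where
\begin{equation}\label{eqn:Order}
N=d+\sum_v(2g_v-2+m_v)=\|\mu\|+2\sum_v(g_v+m_v-1).
\end{equation}
So $B_\alpha\in\Lambda_d[[u]]$.
The least value $N=\|\mu\|$ occurs only when every vertex has $g_v=0$ and $m_v=1$.
Therefore
\begin{equation}\label{eqn:Leading}
B_\alpha(u)=\sum_{|\mu|=d}u^{\|\mu\|}\bigl(\epsilon_\mu\,\alpha(\mu)+O(u)\bigr)p_\mu ,
\end{equation}
where $\epsilon_\mu\neq0$ does not depend on $\alpha$,
and $\alpha(\mu)$ is the value of $\alpha$ at $\xi_j=(-1)^j\sum_i\mu_i^{1-j}$.

Let $\cB$ be the $\bQ$-span of the series $u^{-r}B_\alpha(u)$ with $r\ge\deg\alpha$.
We call its elements \emph{test vectors}.

\begin{lemma}\label{lm:Pairing}
If $B,\tilde B\in\cB$, then $dB/du\in\cB$ and
$\langle \tilde B(-u),B(u)\rangle\in\bQ[u^{-1}]$.
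\end{lemma}

\begin{proof}
By (\ref{eqn:Order}) we have $N=d+\xi_1$.
So the derivative of $u^{-r}B_\alpha$ is $u^{-r-1}B_{(\xi_1+d-r)\alpha}$, a test vector.
By \S\ref{sec:Rules} and \S\ref{sec:Cut},
$$\langle B_{\tilde\alpha}(-u),B_\alpha(u)\rangle
=\sum_g\int_{[\Mbar^\bullet_{g,0}(\bP^1,d)]^{vir}}\tilde\alpha(\xi^\infty)\,\alpha(\xi),$$
and the term of genus $g$ is a multiple of $u^{2g-2+2d}$.
The moduli spaces are proper,
so multiplication by $x^{\deg\alpha+\deg\tilde\alpha}$ makes every term a polynomial in $x=u^{-1}$.
\end{proof}

\begin{lemma}\label{lm:Interpolation}
Every rational valued function on $\{\mu:|\mu|=d,\ \|\mu\|\le r\}$
has the form $\mu\mapsto\alpha(\mu)$ with $\deg\alpha\le r$.
\end{lemma}

\begin{proof}
Record $\mu$ by its multiplicities $\mathbf m=(m_2,\dots,m_d)$.
The set in question becomes a finite set $\Delta\subset\bZ_{\ge0}^{d-1}$
which is closed under decreasing the coordinates.
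For $2\le a\le d$ the function
$$\varphi_a(\mu)=\sum_i\mu_i\prod_{j=1}^{a-1}\Bigl(1-\frac j{\mu_i}\Bigr)$$
is $d$ plus a linear combination of $\xi_1,\dots,\xi_{a-1}$.
So for $\mathbf n\in\Delta$ the monomial $\varphi^{\mathbf n}=\prod\varphi_a^{n_a}$
has degree at most $\sum(a-1)n_a\le r$.

Parts smaller than $a$ contribute nothing to $\varphi_a$.
Thus $\varphi_a$ is a linear form in $m_a,\dots,m_d$, in which $m_a$ has a nonzero coefficient.
Let $\nabla_a$ be the forward difference in $m_a$.
Applying $\nabla_2$ first, then $\nabla_3$, and so on,
we see that $(\nabla^{\mathbf m}\varphi^{\mathbf n})(0)$
is zero if $\mathbf m>\mathbf n$ lexicographically, and nonzero if $\mathbf m=\mathbf n$.
For $\mathbf m\in\Delta$ this functional uses only values on $\Delta$.
Hence the $\varphi^{\mathbf n}$, $\mathbf n\in\Delta$,
are linearly independent on $\Delta$, and so they span all functions on it.
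\end{proof}

\subsection{A constant operator}

\begin{lemma}\label{lm:A}
There is a self-adjoint $\bQ$-linear operator $A$ on $\Lambda_d$
such that $e^{uA}p_\mu\in\cB$ for every partition $\mu$ of $d$.
\end{lemma}

\begin{proof}
Let $T$ discard the positive powers of $u$.
Let $\cP_r$ be the span of the $u^{-j}p_\mu$ with $j\ge0$ and $j+\|\mu\|\le r$,
so that $\cP_{-1}=0$.
For $\deg\alpha\le r$, (\ref{eqn:Leading}) gives
$$T(u^{-r}B_\alpha)\equiv\sum_{\|\mu\|\le r}\epsilon_\mu\,\alpha(\mu)\,u^{\|\mu\|-r}p_\mu
\pmod{\cP_{r-1}}.$$
These vectors span $\cP_r/\cP_{r-1}$ by Lemma \ref{lm:Interpolation}.
By induction $T\cB$ contains every $\cP_r$.
In particular, for each $\mu$ there is a test vector $p_\mu+O(u)$.
Call it $S(u)p_\mu$; this defines an operator $S(u)=1+O(u)$ on $\Lambda_d$.

The entries of $S(-u)^*S(u)$ and of $S(-u)^*S'(u)$ are power series in $u$.
By Lemma \ref{lm:Pairing} they are also polynomials in $u^{-1}$, so they are constant.
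Thus $S(-u)^*=S(u)^{-1}$ and $S'=SA$ with $A$ constant.
It follows that $S(u)=e^{uA}$ and $A^*=A$.
\end{proof}

We let $A$ act on all of $\Lambda$ degree by degree, with $A=0$ on $\Lambda_0$.

\subsection{Dependence of the vertex on the weights}
Call a Laurent series in $\hbar$ \emph{regular}
if its coefficients are rational functions of $\tau$ with no pole at $\tau=\infty$.

\begin{lemma}\label{lm:Regular}
For every test vector $B$ and every partition $\nu$,
the series $\langle B(-(1+\tau)\hbar),V(\tau)p_\nu\rangle$ is regular.
\end{lemma}

\begin{proof}
As a series, $V$ is the product of $\exp(G|_{p=0})$,
which is regular by Lemma \ref{lm:Elementary}(a),
and the generating series $V^+$ of half-graphs all of whose vertices have $m\ge1$.
So it is enough to treat $V^+$.

Put $w=x+y$ and $n=l(\nu)$.
Let $L_0$ be the trivial line bundle on $\bP^1$,
with a second torus scaling its fibers with weight $y$.
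Let $L_1=L_0\otimes\cO([0])$, which has weights $w$ at $0$ and $y$ at $\infty$.
Consider
$$J_g=\int_{[\Mbar^\bullet_{g,n}(\bP^1,d)]^{vir}}
\alpha(\xi^\infty)\,\frac{e(R\pi_*f^*L_1)}{e(R\pi_*f^*L_0)}\,
\prod_{j=1}^n\frac{\ev_j^*[0]}{y/\nu_j-\psi_j}.$$
The quotient of Euler classes is
$\sum_i y^{d-i}c_i\bigl(R\pi_*f^*\cO([0])-R\pi_*\cO\bigr)$.
So when the integrand is expanded in $1/y$,
only $\alpha(\xi^\infty)$ has $x$ in a denominator.
By properness,
\begin{equation}\label{eqn:NoPole}
x^rJ_g\in\bQ[x]((1/y))\qquad\text{for } r\ge\deg\alpha .
\end{equation}

Now localize. All markings lie over $0$.
By (\ref{eqn:Twist}), the quotient of Euler classes contributes $1$ at a vertex over $\infty$.
It contributes $\prod_{j=1}^a(y+jx/a)$ on an edge, which we assign to the end over $0$.
At a vertex over $0$ it contributes, by (\ref{eqn:Mumford}),
$$\Bigl(\frac yw\Bigr)^{m_v-1}\frac{\Lv_{g_v}(y)}{\Lv_{g_v}(w)}
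=\Bigl(\frac yw\Bigr)^{m_v-1}\frac{\Lv_{g_v}(y)\Lv_{g_v}(z)}{(-1)^{g_v}w^{2g_v}}.$$
The half-graphs over $\infty$ therefore have generating series $B_\alpha(-1/x)$.
By (\ref{eqn:Half}), a vertex over $0$ with edges of degrees $a_i$,
and markings carrying parts $b_j$ of $\nu$, has the total weight
$$(-1)^{g_v}\,w^{1-2g_v}\,x^{m_v+n_v-1}\,y^{m_v-1}
\prod_i\frac{(-1)^{a_i-1}D_{a_i}(\tau)}x\cdot I .$$
Multiplied by $\prod_i(-1)^{a_i}\prod_j(-D_{b_j}(1/\tau))$,
this is exactly (\ref{eqn:Weight}) with $\hbar=1/w$.
The same substitution turns $(1+\tau)\hbar$ into $1/x$.
By (\ref{eqn:Weight}) and (\ref{eqn:Order}),
the exponents of $\hbar$ in a graph of genus $g$ add up to $2g-2+n+d$.
Hence \S\ref{sec:Cut} gives
$$\bigl\langle B_\alpha(-(1+\tau)\hbar),V^+p_\nu\bigr\rangle
=(-1)^{d+n}\prod_jD_{\nu_j}(x/y)\sum_g(w\hbar)^{2g-2+n+d}J_g .$$
Passing from $B_\alpha$ to $u^{-r}B_\alpha$ multiplies this by $(-x/(w\hbar))^r$.
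By (\ref{eqn:NoPole}), each coefficient in $\hbar$ then lies in $\bQ[x]((1/y))$.
Being a function of $\tau$ alone, it lies in $\bQ[[1/\tau]]$.
\end{proof}

\begin{theorem}\label{thm:Framing}
We have
$V(\tau)=e^{(1+\tau)\hbar A}\,e^{\gamma}e^{\gamma^*}\,e^{(1+1/\tau)\hbar A}$.
\end{theorem}

\begin{proof}
Take $B=e^{uA}p_\mu$ in Lemma \ref{lm:Regular}.
As $A$ is self-adjoint, we find that the entries of $e^{-(1+\tau)\hbar A}V(\tau)$ are regular.
(For empty $\mu$ use Lemma \ref{lm:Elementary}(a).)
The same then holds for
$$U(\tau)=e^{-(1+\tau)\hbar A}\,V(\tau)\,e^{-(1+1/\tau)\hbar A}.$$
So each coefficient of each entry of $U$ is a Laurent polynomial in $\tau$ with no pole at $\infty$.
Since $U(\tau)^*=U(1/\tau)$, it has no pole at $0$ either.
Hence $U$ is constant, and equals $U(-1)=V(-1)=e^\gamma e^{\gamma^*}$.
\end{proof}

\section{Evaluation of the Vertex Operator}
\label{sec:Vertex}

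Two unknowns remain, the operator $A$ and the series $c$.
Theorem \ref{thm:Framing} determines both.

\subsection{The derivative at $\tau=-1$}

\begin{lemma}\label{lm:AK}
$A=K$.
\end{lemma}

\begin{proof}
Both operators kill $1$, so it suffices to prove $[A,p_m]=[K,p_m]$ for all $m\ge1$.
We use induction on $m$.

Let $Q$ be the operator obtained from $\partial_\tau G(-1)$
by replacing each $p'_b$ with $p_b^*$, written on the right.
Since $V=\exp G$, we have $\partial_\tau V(-1)=e^\gamma Qe^{\gamma^*}$.
Differentiating Theorem \ref{thm:Framing} gives
\begin{equation}\label{eqn:Q}
Q=\hbar\bigl(e^{-\gamma}Ae^{\gamma}-e^{\gamma^*}Ae^{-\gamma^*}\bigr).
\end{equation}
On each side take the coefficient of $\hbar^0$ in the part which raises degree by $m$.
On the left, (\ref{eqn:Annulus}) and (\ref{eqn:K}) show that this is
$$-\frac1m\Bigl(\frac12\sum_{a+b=m}p_ap_b+\sum_{b\ge1}p_{m+b}\,p_b^*\Bigr)
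=-\frac1{m^2}[K,p_m].$$
On the right, $e^{\gamma^*}Ae^{-\gamma^*}$ does not raise degree, while
$$e^{-\gamma}Ae^{\gamma}=A+[A,\gamma]+\tfrac12[[A,\gamma],\gamma]+\cdots .$$
In degree $m$ the repeated commutators involve only $p_a$ with $a<m$,
so by induction we may replace $A$ by $K$ in them.
As $K$ is a differential operator of order two, only the double commutator survives.
It is even in $\hbar$ because $c$ is odd,
so it adds nothing to the coefficient of $\hbar^0$ in (\ref{eqn:Q}).
What is left is the constant term of $\hbar\,c(m\hbar)[A,p_m]/m$, namely $-[A,p_m]/m^2$.
\end{proof}

\subsection{The value at $\tau=0$}

\begin{lemma}\label{lm:c}
$c(\hbar)=q^{1/2}/(1-q)$.
\end{lemma}

\begin{proof}
We now know that $V(\tau)1=e^{(1+\tau)\hbar K}e^\gamma1$.
Set $\tau=0$ and pair with $s_{(2)}=(p_1^2+p_2)/2$, on which $K$ acts by $1$.
By Lemma \ref{lm:Elementary}(b),
$$c(\hbar)^2-c(2\hbar)=q\bigl(c(\hbar)^2+c(2\hbar)\bigr),
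\qquad\text{that is,}\qquad c(2\hbar)=\frac{1-q}{1+q}\,c(\hbar)^2 .$$
The series $q^{1/2}/(1-q)=-\hbar^{-1}+O(\hbar)$ satisfies the same equation.
The ratio $\phi=1+O(\hbar^2)$ of the two solutions obeys
$\log\phi(2\hbar)=2\log\phi(\hbar)$, and so $\phi=1$.
\end{proof}

\subsection{The two-partition formula}

\begin{theorem}\label{thm:Vertex}
For all partitions $\mu$ and $\nu$,
$$\langle s_\mu,V(\tau)s_\nu\rangle
=(-1)^{|\mu|+|\nu|}\,q^{(\kappa_\mu\tau+\kappa_\nu/\tau)/2}\,\cW_{\mu,\nu}.$$
\end{theorem}

\begin{proof}
Lemma \ref{lm:c} says that $c(a\hbar)=p_a(q^{-\rho})$.
By the Cauchy identity $e^\gamma=\sum_\sigma s_\sigma(q^{-\rho})s_\sigma$,
and so $e^{\gamma^*}s_\mu=\sum_\eta s_{\mu/\eta}(q^{-\rho})s_\eta$.
Thus $\langle s_\mu,e^\gamma e^{\gamma^*}s_\nu\rangle$ is the sum over $\eta$ in (\ref{eqn:W}).
Now apply Theorem \ref{thm:Framing}, Lemma \ref{lm:AK} and (\ref{eqn:K}).
\end{proof}

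After the change of signs $p_a\mapsto(-1)^ap_a$, $p'_a\mapsto(-1)^ap'_a$,
this is the formula of \cite{Zho1,LLZ}.

\section{Proof of Iqbal's Conjecture}
\label{sec:Iqbal}

\subsection{The partition function}
Let $X$ be a smooth toric Fano surface.
Its invariant curves form a cycle $C_i$, $i\in\bZ_k$.
Put $s_i=C_i\cdot C_i\ge-1$, and $t_i=t^{[C_i]}$ in the Novikov ring.
The partition function of the canonical bundle is
$$Z(\lambda)=\exp\sum_{\beta\ne0}\sum_{g\ge0}\lambda^{2g-2}\,t^\beta
\int_{[\Mbar_{g,0}(X,\beta)]^{vir}}e(R^1\pi_*f^*K_X).$$
At the fixed point $C_{i-1}\cap C_i$,
let $x_i$ and $y_i$ be the tangent weights along $C_i$ and $C_{i-1}$,
and put $\tau_i=y_i/x_i$.
The weight of $K_X$ there is $-x_i-y_i$.
We have $y_{i+1}=-x_i$ and $x_{i+1}=y_i-s_ix_i$, hence
\begin{equation}\label{eqn:s}
\tau_i+1/\tau_{i+1}=s_i .
\end{equation}

\subsection{The main theorem}

\begin{theorem}[Zhou \cite{Zho2}]\label{thm:Main}
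For every smooth toric Fano surface $X$,
$$Z(\lambda)=\sum_{\nu_1,\dots,\nu_k}\ \prod_{i\in\bZ_k}
e^{\sqrt{-1}\kappa_{\nu_i}s_i\lambda/2}\,\cW_{\nu_i,\nu_{i-1}}\,
\bigl((-1)^{s_i}t_i\bigr)^{|\nu_i|}.$$
\end{theorem}

\begin{proof}
As $X$ is Fano, $R^0\pi_*f^*K_X=0$.
So $Z$ is the sum of the integrals of $\lambda^{2g-2}t^\beta/e(R\pi_*f^*K_X)$
over the spaces $\Mbar^\bullet_{g,0}(X,\beta)$, and \S\ref{sec:Rules} applies.
A vertex with $m$ and $n$ edges in the two directions contributes $(xyz)^{m+n-1}I$.

Consider an edge of degree $a$ over a curve of self-intersection $s$.
Let the tangent and normal weights be $x,y$ at one end,
and $x'=-x$, $y'=y-sx$ at the other.
Write $y_{(j)}=y-jx/a$.
The canonical bundle has degree $-s-2$ and contributes
$(-1)^{sa-1}\prod_{-a<j<sa+a}y_{(j)}$.
The normal bundle contributes $\prod_{0\le j\le sa}y_{(j)}^{-1}$ if $s\ge0$,
and $\prod_{-a<j<0}y_{(j)}$ if $s=-1$.
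In both cases, by (\ref{eqn:Half}), the edge contributes
$$(-1)^{sa-1}h_a(x)h_a(x')\prod_{j=1}^{a-1}
\Bigl(y+\frac{jx}a\Bigr)\Bigl(y'+\frac{jx'}a\Bigr)
=-(-1)^{sa}\,\frac{D_a(y/x)}{x}\,\frac{D_a(y'/x')}{x'} .$$
Assign the last two factors to the two ends.
If the graph has genus $g$ and $E$ edges, then
$$(-1)^E\lambda^{2g-2}=\prod_v(-1)^{g_v-1}\hbar^{2g_v-2+m_v},$$
where $m_v$ counts all edges at $v$.
So each vertex acquires exactly the weight (\ref{eqn:Weight}),
and an edge of degree $a$ over $C_i$ retains the factor $((-1)^{s_i}t_i)^a$.
By \S\ref{sec:Cut}, with the contractions written in the Schur basis,
$$Z(\lambda)=\sum_{\nu_1,\dots,\nu_k}\ \prod_{i\in\bZ_k}
\langle s_{\nu_i},V(\tau_i)s_{\nu_{i-1}}\rangle\,\bigl((-1)^{s_i}t_i\bigr)^{|\nu_i|}.$$
Substitute Theorem \ref{thm:Vertex}.
Each sign $(-1)^{|\nu_i|}$ occurs twice,
and by (\ref{eqn:s}) the two powers of $q$ involving $\kappa_{\nu_i}$
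multiply to $q^{s_i\kappa_{\nu_i}/2}$.
\end{proof}

\section{Examples}
\label{sec:Examples}

\subsection{The projective plane}
Here $k=3$, all $s_i=1$, and all $t_i=t$.
We check the signs in low degree.
With $[a]=q^{a/2}-q^{-a/2}$,
$$\cW_{(1),\emptyset}=\frac1{[1]},\quad
\cW_{(1),(1)}=1+\frac1{[1]^2},\quad
\cW_{(2),\emptyset}=\frac{q^{1/2}}{[1][2]},\quad
\cW_{(1,1),\emptyset}=\frac{q^{-1/2}}{[1][2]}.$$
Theorem \ref{thm:Main} gives
$$\log Z=-\frac3{[1]^2}\,t+\Bigl(\frac6{[1]^2}-\frac3{2[2]^2}\Bigr)t^2+O(t^3).$$
The coefficient of $\lambda^{-2}$ is $3t-\frac{45}8t^2+\cdots$,
in agreement with the known genus zero invariants of local $\bP^2$.

\subsection{The other toric Fano surfaces}
For $\bP^1\times\bP^1$ the cycle $(s_i)$ is $(0,0,0,0)$,
so no signs or extra powers of $q$ appear.
For the blowups of $\bP^2$ at one, two and three fixed points it is
$(0,-1,0,1)$, $(0,-1,-1,-1,0)$ and $(-1,-1,-1,-1,-1,-1)$.
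The resulting formulas are matched with those of \cite{Iqb} in \cite[\S7]{Zho2}.

\begin{thebibliography}{99}

\bibitem{AKMV} M. Aganagic, A. Klemm, M. Mari\~no, C. Vafa,
\emph{The topological vertex}, Comm. Math. Phys. 254 (2005), 425--478.

\bibitem{AMV} M. Aganagic, M. Mari\~no, C. Vafa,
\emph{All loop topological string amplitudes from Chern-Simons theory},
Comm. Math. Phys. 247 (2004), 467--512.

\bibitem{CG} T. Coates, A. Givental,
\emph{Quantum Riemann-Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007), 15--53.

\bibitem{DP} N. Do, B. Parker, \emph{The tropological vertex}, arXiv:2205.02555.

\bibitem{ELS} T. Ekholm, P. Longhi, V. Shende,
\emph{The skein valued mirror of the topological vertex}, arXiv:2412.15454.

\bibitem{FP1} C. Faber, R. Pandharipande,
\emph{Hodge integrals and Gromov-Witten theory}, Invent. Math. 139 (2000), 173--199.

\bibitem{FP2} C. Faber, R. Pandharipande,
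\emph{Hodge integrals, partition matrices, and the $\lambda_g$ conjecture},
Ann. of Math. 157 (2003), 97--124.

\bibitem{Giv} A. Givental, \emph{Equivariant Gromov-Witten invariants},
Internat. Math. Res. Notices (1996), no. 13, 613--663.

\bibitem{Gou} I. P. Goulden,
\emph{A differential operator for symmetric functions and the combinatorics of multiplying transpositions},
Trans. Amer. Math. Soc. 344 (1994), 421--440.

\bibitem{GP} T. Graber, R. Pandharipande,
\emph{Localization of virtual classes}, Invent. Math. 135 (1999), 487--518.

\bibitem{Iqb} A. Iqbal,
\emph{All genus topological string amplitudes and 5-brane webs as Feynman diagrams},
arXiv:hep-th/0207114.

\bibitem{LLLZ} J. Li, C.-C. M. Liu, K. Liu, J. Zhou,
\emph{A mathematical theory of the topological vertex}, Geom. Topol. 13 (2009), 527--621.

\bibitem{Liu} C.-C. M. Liu,
\emph{Formulae of one-partition and two-partition Hodge integrals},
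Geom. Topol. Monogr. 8 (2006), 105--128.

\bibitem{LLZ} C.-C. M. Liu, K. Liu, J. Zhou,
\emph{A formula of two-partition Hodge integrals},
J. Amer. Math. Soc. 20 (2007), 149--184; arXiv:math/0310272.

\bibitem{Mac} I. G. Macdonald,
\emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MOOP} D. Maulik, A. Oblomkov, A. Okounkov, R. Pandharipande,
\emph{Gromov-Witten/Donaldson-Thomas correspondence for toric 3-folds},
Invent. Math. 186 (2011), 435--479.

\bibitem{Mum} D. Mumford,
\emph{Towards an enumerative geometry of the moduli space of curves},
in Arithmetic and Geometry II, Birkh\"auser, 1983, 271--328.

\bibitem{OP} A. Okounkov, R. Pandharipande,
\emph{Hodge integrals and invariants of the unknot}, Geom. Topol. 8 (2004), 675--699.

\bibitem{ORV} A. Okounkov, N. Reshetikhin, C. Vafa,
\emph{Quantum Calabi-Yau and classical crystals},
in The Unity of Mathematics, Birkh\"auser, 2006, 597--618.

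\bibitem{Zho1} J. Zhou, \emph{A conjecture on Hodge integrals}, arXiv:math/0310282.

\bibitem{Zho2} J. Zhou,
\emph{Localizations on moduli spaces and free field realizations of Feynman rules},
arXiv:math/0310283.

\end{thebibliography}

\end{document}
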